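\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{A sharp lower bound for the domination game\\ played on forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the domination game, Dominator and Staller build a dominating set of a graph $G$ together. He wants it small and she wants it large. Its size under optimal play is $\gamma_g(G)$ if he starts and $\gamma_g'(G)$ if she starts. Bre\v{s}ar, Klav\v{z}ar and Rall proved that $\gamma_g(T)\ge \lceil 2n/(\Delta+3)\rceil-1$ for every tree $T$ of order $n$ and maximum degree $\Delta$.

Here it is proved that every forest $F$ of order $n$ and maximum degree $\Delta\ge5$ satisfies $\gamma_g(F)\ge\lfloor (2-2^{1-\Delta})n/(\Delta+1)\rfloor$, and that $\gamma_g'(F)$ is at least the corresponding ceiling. Both bounds are attained whenever $\Delta+1$ divides $n$. For large trees the coefficient is shown to be optimal up to a factor $1+O(2^{-\Delta}\Delta^{-2})$. The earlier bound is also improved for $\Delta=3$ and $\Delta=4$.
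\end{abstract}

\section{Introduction}

In the domination game on a graph $G$, Dominator and Staller take turns playing vertices. A vertex $x$ may be played only if its closed neighborhood $N[x]$ contains a vertex that earlier moves have not dominated. Dominator tries to minimize the total number of moves and Staller tries to maximize it. Under optimal play this number is the {\em game domination number} $\gamma_g(G)$ when Dominator starts, and $\gamma_g'(G)$ when Staller starts.

The game was introduced by Bre\v{s}ar, Klav\v{z}ar and Rall~\cite{bkr10}. Much of the later extremal work concerns upper bounds, notably the $3/5$-conjecture of Kinnersley, West and Zamani~\cite{kwz}. Bujt\'as~\cite{buj} attacked it with vertex weights, and Versteegen~\cite{ver} proved it. For lower bounds in terms of order and maximum degree, the best result on trees known to us is the following.

\begin{thm}[\cite{bkr13}]\label{thm:old}
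Every tree $T$ of order $n$ satisfies $\gamma_g(T)\ge\left\lceil \frac{2n}{\Delta(T)+3}\right\rceil-1$.
\end{thm}

The examples in~\cite{bkr13} approach this bound as the degree tends to infinity, which leaves open the right coefficient for a fixed maximum degree $d$. We show that for forests and $d\ge5$ it is exactly
$$\alpha_d=\frac{2-2^{1-d}}{d+1}.$$
For $d=5$, for instance, the coefficient rises from $1/4$ to $31/96$.

Powers of two have appeared in this game before. Xu, Li and Klav\v{z}ar~\cite{xlk} proved that $\gamma_g(G)=2\gamma(G)-1$, where $\gamma$ is the domination number, if the support vertices dominate $G$ and each has at least $\lceil\log_2\gamma(G)\rceil+1$ pendant neighbors. The Union Lemma of Dorbec, Henning, Klav\v{z}ar and Ko\v{s}mrlj~\cite{dhkk} bounds the game on unions of paths from above using the weights $1,\frac32,\frac74$. Potentials made of powers of two go back to Erd\H{o}s and Selfridge~\cite{es}. We construct such a potential for Staller on an arbitrary forest.

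Section~\ref{sec:potential} presents the method and a first bound, valid for all $d\ge3$. Section~\ref{sec:main} contains the main theorem. In Section~\ref{sec:sharp} we show that it is sharp for forests and nearly sharp for large trees, and we state what remains open.

Throughout, $f(m)=2-2^{1-m}$. Thus $f$ is concave, and $f(m)$ is the sum of the first $m$ terms of $1,\frac12,\frac14,\ldots$. Each component of a forest is rooted at a vertex of degree at most one. If the maximum degree is at most $d$, every vertex then has at most $d-1$ children. The subtree formed by $v$ and its descendants is $T_v$. In a {\em partially dominated} graph some vertices are declared dominated, and $\gamma_g$ and $\gamma_g'$ count the remaining moves. Our proofs use one known result.

\begin{thm}[{\cite[Theorem 4.6]{kwz}}]\label{thm:kwz}
Every partially dominated forest $F$ satisfies $\gamma_g(F)\le\gamma_g'(F)$.
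\end{thm}

\section{A potential for Staller}\label{sec:potential}

A {\em state} $\sigma$ assigns positive values to a set $X(\sigma)$ of vertices, called {\em live}. The other vertices are {\em dead}, and $\Phi(\sigma)$ is the sum of the values. Live vertices will always be undominated. Dead vertices need not be dominated; Staller merely stops counting them.

\begin{lemma}\label{lem:potential}
Let $\mathcal S$ be a family of states on a forest $F$ such that every $\sigma\in\mathcal S$ has the following properties.
\begin{itemize}
\item[{\rm (D)}] For every vertex $x$ there is $\sigma'\in\mathcal S$ with $X(\sigma')\subseteq X(\sigma)\setminus N[x]$ and $\Phi(\sigma')>\Phi(\sigma)-2$.
\item[{\rm (S)}] If $\Phi(\sigma)$ is not an integer, there are a vertex $y$ with $N[y]\cap X(\sigma)\ne\emptyset$ and $\sigma'\in\mathcal S$ with $X(\sigma')\subseteq X(\sigma)\setminus N[y]$ and $\Phi(\sigma')\ge\lfloor\Phi(\sigma)\rfloor$.
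\end{itemize}
Then $\gamma_g(F)\ge\lfloor\Phi(\sigma)\rfloor$ and $\gamma_g'(F)\ge\lceil\Phi(\sigma)\rceil$ for every $\sigma\in\mathcal S$.
\end{lemma}

\begin{proof}
We prove both bounds for every position in which $X(\sigma)$ is undominated, by induction on the number of undominated vertices. If there are none, then $\Phi(\sigma)=0$. Otherwise, applying (D) to an optimal move of Dominator gives
$\gamma_g\ge1+\lceil\Phi(\sigma')\rceil\ge\lfloor\Phi(\sigma)\rfloor$.
If $\Phi(\sigma)$ is an integer, the second bound follows from Theorem~\ref{thm:kwz}. If not, the vertex $y$ in (S) is a legal move, so
$\gamma_g'\ge1+\lfloor\Phi(\sigma')\rfloor\ge\lceil\Phi(\sigma)\rceil$.
\end{proof}

Fixed values already improve Theorem~\ref{thm:old}.

\begin{prp}\label{prp:first}
Let $d\ge3$ and $\beta=f(d-1)/(d+1)$. If $F$ is a forest of order $n$ with $\Delta(F)\le d$, then $\gamma_g(F)\ge\lfloor\beta n\rfloor$ and $\gamma_g'(F)\ge\lceil\beta n\rceil$.
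\end{prp}

\begin{proof}
Note that $\beta\le3/8$. Classify the vertices from the leaves upward. A vertex is an {\em end} if all its children are neutral. It is a {\em center} if some child is an end or a thin center, where a center is {\em thin} if exactly one child is an end and no child is a center. Every other vertex is {\em neutral}.

The $m$ ends that are children of a given center receive weights $1,\frac12,\ldots,2^{1-m}$. If $m=0$, one thin child receives weight $\frac12$ instead. A root that is an end receives weight $1$, and all other weights are $0$.

By induction, the total weight of $T_v$ exceeds $\beta|T_v|$ by at least $0$ if $v$ is neutral, by at least $\beta/2$ if $v$ is a thin center, and by at least $\beta$ if $v$ is any other center. Indeed, a neutral vertex has a child that is a center and is not thin. For a center with $m=0$, use $\frac32-3\beta\ge\beta$. For $m=1$, use $1-2\beta\ge\beta/2$; a child that is a center adds another $\beta/2$. For $2\le m\le d-1$, use $f(m)\ge(m+2)\beta$, which holds at both endpoints and hence throughout by concavity. So the total weight of $F$ is at least $\beta n$.

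As states take all sets of vertices of positive weight, with weights as values. Every closed neighborhood has weight less than $2$, which gives (D). For (S), let $v$ be a live vertex of least weight. Then $\Phi$ is a multiple of this weight, which is less than $1$. Staller plays $v$ if it is an end, and its parent otherwise. In both cases $v$ is the only live vertex that she dominates.
\end{proof}

\section{The lower bound for forests}\label{sec:main}

\begin{thm}\label{thm:main}
Let $d\ge5$. If $F$ is a forest of order $n$ with $\Delta(F)\le d$, then
$$\gamma_g(F)\ge\lfloor\alpha_d n\rfloor\qquad\text{and}\qquad\gamma_g'(F)\ge\lceil\alpha_d n\rceil.$$
\end{thm}

Fix $d$ and $F$, and put $\alpha=\alpha_d$ and $\e=2^{1-d}$. Then
$$f(d)=(d+1)\alpha,\qquad 4\e\le\alpha<\tfrac13,\qquad (d-1)\e\le\tfrac14.$$
Compared with Proposition~\ref{prp:first}, we must gain an extra $\e$ from each pendant copy of $K_{1,d}$. This requires the vertex by which the star is attached, and playing that vertex may dominate a valuable vertex outside the star. In that situation the attaching vertex will be a {\em token}, whose value may grow while Staller waits to play it.

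\subsection*{Types and plans}

From the leaves upward, give each vertex one of five types.
\begin{itemize}
\item A vertex has type L if it has no child of type L or C.
\item A vertex has type C if it has an L-child or a weak child. A C-vertex is {\em bare} if it has $d-1$ L-children, none of which has an S-child. A C-vertex is {\em weak} if $d=5$, it has no C-child and no S-child, it has exactly one L-child, and that L-child has an S-child.
\item Any other vertex has a C-child. If it has just one and that one is bare, then it has type A if it has an S-child or an A-child, and type S otherwise. All remaining vertices have type Z.
\end{itemize}

A {\em plan} gives each vertex a weight $w\in\{0,\e,2\e,4\e,\ldots,1\}$. A vertex $v$ is {\em weighted} if $w(v)>0$ and {\em light} if $0<w(v)<1$. Each light vertex gets a {\em key} $k(v)\in N[v]$, which is the move Staller will use to dominate it.

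Some S-vertices of weight $0$ are declared {\em tokens}. The parent of a token is its {\em host} and will be a weighted L-vertex. Each token also gets a {\em sponsor}, a light L-vertex that is the host or a sibling of the host. A vertex $s$ may sponsor at most $w(s)/\e$ tokens. The {\em surplus} of $T_v$ is its total weight, plus $\e$ for each of its tokens, minus $\alpha|T_v|$.

The $d-1$ children of a bare vertex $c$ receive either the {\em long list} of weights $1,\frac12,\ldots,4\e,2\e$ or the {\em short list} $1,\frac12,\ldots,4\e,0$. These sum to $f(d)-\e$ and $f(d)-3\e$, respectively. With the short list, the child of weight $0$ is the key of $c$. A vertex $a$ of type S or A, with bare child $c$, is put in one of the following modes.

\begin{center}
\begin{tabular}{llccll}
mode & type of $a$ & $w(a)$ & $w(c)$ & list & \\ \hline
idle & S & $0$ & $0$ & long & \\
open & S or A & $0$ & $\e$ & long & $k(c)=a$\\
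late & S & $2\e$ & $\e$ & short & $k(a)=a$\\
token & S & $0$ & $2\e$ & short & $a$ is a token\\
closed & A, with an S-child & $\e$ & $0$ & long & $a$ is fused\\
closed & A, with no S-child & $2\e$ & $\e$ & short & $k(a)$ is an A-child of $a$
\end{tabular}
\end{center}

\noindent The following rules always apply.
\begin{itemize}
\item To {\em fuse} a vertex $b$ that has an S-child, set $w(b)=\e$, make one S-child open, take that child as $k(b)$, and make the other S-children late.
\item The S- and A-children of a vertex of weight $0$ are open. The A-children of a weighted vertex are closed.
\item A light L-vertex with no S-child is its own key. A light host sponsors at least one of its own children, and one such child is its key.
\end{itemize}

\begin{lemma}\label{lem:plan}
The subtrees $T_v$ have plans as follows.
\begin{itemize}
\item[{\rm (a)}] If $v$ has type S or A, the surplus is at least $-\e$ in the idle mode and at least $0$ in every other mode available to $v$.
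\item[{\rm (b)}] If $v$ has type Z, there is a plan with $w(v)=0$ and surplus at least $0$.
\item[{\rm (c)}] If $v$ has type C, there is a {\em basic} plan with $w(v)=0$ and surplus at least $\e$. If $v$ is not weak, there is also a {\em rich} plan with $w(v)\le\frac12$. Its surplus is at least $\alpha-\e$ if $v$ is bare and at least $\alpha$ otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction from the leaves. In (a), the vertex $v$, its bare child and the children of the latter contribute $f(d)-\e$ in the idle mode and $f(d)$ otherwise. The remaining subtrees have nonnegative surplus. In (b), no C-child is weak. Give one C-child its rich plan and the others their basic plans. Their surpluses sum to at least $\alpha$, because a sole C-child is not bare.

For (c), let $m$ be the number of L-children of $v$. Unless stated otherwise, $w(v)=0$ and C-children get their basic plans. Whenever the basic plan has enough surplus, it also serves as the rich plan.

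\medskip\noindent{\bf Case 1}: $v$ is bare.\\
The long list gives surplus at least $f(d)-\e-d\alpha=\alpha-\e$.

\medskip\noindent{\bf Case 2}: $2\le m\le d-2$.\\
Give the L-children $b_1,\ldots,b_m$ the weights $w(b_i)=2^{1-i}\ge4\e$, and make all their S-children tokens. Each host $b_i$ with $i\ge2$ sponsors one of its own tokens. The tokens at $b_1$ are all sponsored by $b_2$, except that if there is exactly one and $m\ge3$, it is sponsored by $b_3$. This is allowed since $w(b_2)/\e=2^{d-2}\ge d$ and $2^{d-3}\ge2$. The other tokens can be distributed among $b_2,\ldots,b_m$ because
$$m(d-1)\le2^{d-1}-2^{d-m}=\sum_{i=2}^m w(b_i)/\e.$$
The surplus is at least $f(m)-(m+1)\alpha\ge\alpha$. The last two inequalities hold for $m=2$ and $m=d-2$, and hence throughout by concavity.

\medskip\noindent{\bf Case 3}: $m=d-1$ and $v$ is not bare.\\
Choose a child $b^*$ that has an S-child, and treat the other $d-2$ children as in Case 2. In the basic plan $w(b^*)=0$, and the surplus is at least $f(d-2)-d\alpha=\alpha-3\e\ge\e$. In the rich plan we gain $3\e$ by fusing $b^*$ and setting $w(v)=2\e$ and $k(v)=b^*$.

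\medskip\noindent{\bf Case 4}: $m=1$ and $v$ has no weak child.\\
Give the L-child $b$ weight $1$ and make its S-children idle. The surplus is at least $1-(d-1)\e-2\alpha$. This equals $\alpha=9/32$ for $d=6$, and it exceeds $\alpha$ for $d\ge7$, where $\alpha<1/4$.

Let $d=5$, so that $\alpha=31/96$ and $\e=6/96$. The surplus is at least $10/96$, and at least $34/96$ if $b$ has no S-child. It remains to find a rich plan when $b$ has an S-child and $v$ is not weak. If $v$ has a C-child, give one such child its rich plan; the surplus is then at least $\e+(\alpha-\e)$. Otherwise $v$ has an S-child. Set $w(v)=\frac12$, make the at most three S-children of $v$ idle, and take one of them as $k(v)$. The surplus is at least $\frac32-7\e-2\alpha=40/96$.

\medskip\noindent{\bf Case 5}: $m\le1$ and $v$ has a weak child $u$.\\
Here $d=5$. Let $b$ be the L-child of $u$. In the basic plan set $w(u)=1$ and $w(b)=\frac14$, and if $m=1$ give the L-child of $v$ weight $\frac12$. The S-children of these L-vertices are tokens, each sponsored by its host. The surplus is at least $\frac54-3\alpha=27/96$. An L-child of $v$ adds at least $17/96$ and a second C-child adds at least $6/96$, so either makes the plan rich.

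If $v$ has neither, its rich plan has $w(v)=w(u)=w(b)=\frac12$ and $k(u)=k(v)=v$. Again $b$ sponsors its own S-children, and the at most three S-children of $v$ are idle. The surplus is at least $\frac32-3\e-3\alpha=33/96$.
\end{proof}

A root of type Z gets its plan from (b), a root of type C gets its basic plan, and a root of type S or A is open. A root of type L gets weight $1$, and its S-child, if any, is idle. This fixes a plan on $F$ in which every component has nonnegative surplus.

Two vertices with the same key are {\em twins}. Twins have equal weights and arise only from fusing and from the last plan in Case 5. A weighted vertex of $N[k(v)]$ other than $v$ and its twin {\em obstructs} $v$. The {\em ladder} of a token consists of its bare child $z_1$ and the light children $z_2,\ldots,z_{d-2}$ of $z_1$, numbered so that $w(z_i)=2^i\e$. Twins, sponsors and ladder vertices form three disjoint sets.

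\begin{lemma}\label{lem:keys}
The plan has the following properties.
\begin{itemize}
\item[{\rm (i)}] If $u$ obstructs $v$, then $w(u)\le w(v)$. If equality holds, then $u$ is neither a twin nor a sponsor, and $k(u)$ is a proper descendant of $k(v)$.
\item[{\rm (ii)}] If a token lies in $N[k(v)]$, then $v$ is both its host and its sponsor.
\item[{\rm (iii)}] In the ladder of a token $a$, the vertex $z_1$ is unobstructed, and it obstructs only the other $z_i$ and possibly the sponsor of $a$. For $i\ge2$, the vertex $z_i$ obstructs nothing, and it is obstructed only by $z_1$ and by closed vertices.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A vertex of weight $\e$, or the bare child of a token, has as its key an open vertex or the last vertex of a short list. It is therefore unobstructed. A late vertex is obstructed only by its parent and its bare child, both of weight $\e$.

The other vertices of weight $2\e$ are the last vertices of long lists, the closed vertices with no S-child, and the vertices $v$ of rich plans in Case 3. A vertex obstructing one of these has weight $\e$, or is a late child of the key, or is a closed vertex of weight $2\e$ that is the key or a child of it. In the last two cases its own key is a proper descendant of that key.

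A light vertex of weight at least $4\e$ can be obstructed only by closed vertices, by a bare vertex, or by the vertex $v$ of Case 3. All of these have weight at most $2\e$.

(ii) The neighbors of a token are its host, its bare child and Z-vertices, and none of them is a key. A token is a key only for a host that sponsors it.

(iii) The vertices obstructing each $z_i$ are read off from its key. The keys in $N[z_1]$ are children of $z_1$, which serve only the ladder, and possibly $a$. For $i\ge2$ the only key in $N[z_i]$ is $z_i$, since a closed vertex is a key only when its parent has type A.
\end{proof}

\subsection*{The strategy}

In our states every live vertex is weighted or is a token. The value of a weighted vertex is its weight. A live token $a$ has a value $t(a)\in\{\e,2\e,4\e,\ldots,\frac12\}$. It is {\em bound} if its host is live and {\em free} otherwise. Let $\mathcal S$ consist of all such states that satisfy the following conditions.
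\begin{itemize}
\item[(I1)] If $a$ is a live token, its ladder vertices of weight at most $t(a)$ are dead. If $a$ is bound, its sponsor and all its other ladder vertices are live. These ladder vertices of a bound token are called {\em reserved}.
\item[(I2)] The bound tokens sponsored by $s$ have total value at most $w(s)$. If equality holds, $s$ is {\em full}.
\item[(I3)] For each host $b$, the live tokens at $b$ of value greater than $2\e$ have total value at most the total weight of the set of sponsors of tokens at $b$.
\end{itemize}
For a live host, (I3) follows from (I2). To {\em kill} a vertex is to make it dead, and the {\em loss} of an operation is the decrease in $\Phi$.

\begin{lemma}\label{lem:D}
The family $\mathcal S$ satisfies {\rm (D)}.
\end{lemma}

\begin{proof}
First kill $N[x]$. Then kill each token that is still bound but has lost its sponsor or a reserved vertex, and charge its value to that vertex. The resulting state lies in $\mathcal S$. A sponsor or ladder vertex $u$ accounts for a loss of at most $2w(u)$, and any other vertex only for its own value. So no vertex of $N[x]$ accounts for more than $1$. We show that the total loss is less than $2$.

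\medskip\noindent{\bf $x$ has type Z, S or A.}
For type Z the loss is at most $\frac32$, since only a child with a rich plan can be weighted. For a token it is at most $1+\frac12+2\e$. Otherwise $x$ and its children account for at most $2\e$ each, and the loss is at most $1+2d\e<2$.

\medskip\noindent{\bf $x$ has type C.}
If $N[x]$ contains a sponsor, it contains the hosts of all tokens with that sponsor. If it meets a ladder, it contains the corresponding token. So the second step kills nothing. If $x$ falls under Cases 1--3, the values in $N[x]$ are distinct powers of two not exceeding $1$; when the parent is a token this follows from (I1). In Cases 4 and 5, the L- and C-vertices of $N[x]$ weigh at most $\frac32$ in total. Closed children occur there only for $d=5$, and they add at most $6\e=\frac38$.

\medskip\noindent{\bf $x$ has type L and is not a host.}
Each child accounts for at most $2\e$. If the parent is absent or has weight at most $2\e$, the loss is at most $1+4\e+2(d-1)\e\le\frac74$. Otherwise the parent received weight $\frac12$ in Case 4. Then $d=5$ and $x$ has an idle child, so the loss is at most $\frac32+6\e$.

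\medskip\noindent{\bf $x$ is a host.}
Let $y$ be its parent. Suppose first that $x$ was weighted in Case 5, so that $d=5$ and $x$ sponsors exactly its own tokens. If $x$ is live, the loss is at most $2w(x)+w(y)+6\e\le\frac32+\frac38$. If $x$ is dead, (I3) bounds it by $w(x)+w(y)+8\e\le\frac74$.

Otherwise $x$ is one of the vertices $b_i$ of Case 2 or 3. Then $w(y)\le2\e$, and the sponsors among the children of $y$ have total weight at most $1-4\e$. If $x$ is dead, (I3) bounds the loss by $(1-4\e)+2d\e<2$. If $x$ is live and light, all the tokens killed were bound, so (I2) bounds the loss by
$$\tfrac12+(1-4\e)+2\e+2(d-2)\e<2.$$
Finally, let $x=b_1$ be live and have $r\ge1$ tokens as children. They share one sponsor, so the loss is at most $\frac32+w(y)+2(d-1-r)\e$. This is less than $2$ if $w(y)=0$ or $r\ge2$. In the remaining case we are in Case 3 and the single token is sponsored by $b_3$. Its value is at most $\frac14$, and the loss is at most $\frac54+2(d-1)\e\le\frac74$.
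\end{proof}

\begin{lemma}\label{lem:S}
The family $\mathcal S$ satisfies {\rm (S)}.
\end{lemma}

\begin{proof}
Partition the live vertices into {\em items}, each with a {\em price}.
\begin{itemize}
\item A {\em double item} is a vertex $v$ with its live twin, or a full sponsor $v$ with the bound tokens it sponsors and their reserved vertices. Its price is $2w(v)$.
\item A {\em token item} is any other live token $a$, together with its reserved vertices if it is bound. Its price is $t(a)$.
\item A {\em single item} is any remaining live vertex $v$. Its price is $w(v)$.
\end{itemize}
A bound token $a$ and its reserved vertices have total value $1-t(a)$. Hence the item of a full sponsor has integer value. All prices are powers of two not exceeding $1$, and the value of each item is a multiple of its price.

Suppose that $\Phi$ is not an integer, and let $p_0$ be the least price. Then $\Phi$ is a multiple of $p_0$, so $p_0\le\frac12$ and a loss of $p_0$ is permitted. If some double item has price $p_0$, kill one of its twins or, respectively, all its tokens. This loses $p_0/2$, keeps the state in $\mathcal S$, and creates a single item of price $p_0/2$.

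Whether or not this step was needed, let $p$ be the least price now. Every double item has price greater than $p$, and it suffices to find a move with loss $p$. Note that every live, weighted, unreserved vertex has weight at least $p$.

\medskip\noindent{\bf Some single item has price $p$.}
Choose such a vertex $v$ with $k(v)$ as far from the root as possible. It has no live twin. It is not full, so it sponsors no bound token, as such a token would have price less than $p$. By Lemma~\ref{lem:keys}(ii), $N[k(v)]$ contains no live token.

Suppose that a live vertex $u$ obstructs $v$. If $u$ is unreserved, Lemma~\ref{lem:keys}(i) makes it a single item of price $p$ with a deeper key, a contradiction. If $u$ is reserved, Lemma~\ref{lem:keys}(iii) shows that $v$ is reserved or sponsors a bound token, again a contradiction. So $v$ is the only live vertex in $N[k(v)]$. Staller plays $k(v)$ and kills $v$, and (I1)--(I3) persist.

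\medskip\noindent{\bf All items of price $p$ are token items.}
Take the token $a$ of one of them, with ladder $z_1,\ldots,z_{d-2}$. If $a$ is free and $z_1$ is dead, Staller plays $a$ and kills only $a$. If $a$ is free and $z_1$ is live, then $p=\e$ by (I1). She plays $k(z_1)$, kills only $z_1$, and raises $t(a)$ to $2\e$. In both cases the loss is $p$ and (I1)--(I3) persist.

Now let $a$ be bound. Its sponsor $s$ is a single item, so $2p\le w(s)\le\frac12$. The values of the bound tokens sponsored by $s$ are multiples of $p$, and their sum is less than $w(s)$. Hence $t(a)$ can be doubled without violating (I2). Let $z_i$ be the ladder vertex of weight $2p$, which is live by (I1). If $i=1$, it is unobstructed. If $i\ge2$, then $p\ge2\e$, so $z_1$ is dead. Every closed vertex is then dead as well, since it would otherwise lie in a single or double item of price at most $2\e$. By Lemma~\ref{lem:keys}(ii) and (iii), $z_i$ is the only live vertex in $N[k(z_i)]$. Staller plays $k(z_i)$, kills $z_i$, and doubles $t(a)$. The new state lies in $\mathcal S$, and the loss is $2p-p=p$.
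\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Make all weighted vertices and all tokens live, giving each token the value $\e$. This state lies in $\mathcal S$. Since the plan has nonnegative surplus, $\Phi\ge\alpha n$. Now apply Lemmas~\ref{lem:potential}, \ref{lem:D} and~\ref{lem:S}.
\end{proof}

\section{Sharpness for forests and trees}\label{sec:sharp}

The upper bounds come from a greedy argument in the spirit of~\cite{es} and of the Union Lemma~\cite{dhkk}.

\begin{lemma}\label{lem:upper}
Suppose that the undominated vertices of a partially dominated graph $G$ are partitioned into sets $B_1,\ldots,B_k$, each contained in a closed neighborhood. Put $\Sigma=\sum_i f(|B_i|)$. Then $\gamma_g(G)\le\lfloor\Sigma\rfloor$ and $\gamma_g'(G)\le\lceil\Sigma\rceil$.
\end{lemma}

\begin{proof}
Delete vertices from the sets as they become dominated. Dominator always dominates a largest set. If it has size $j$, then $\Sigma$ drops by at least $2-2^{1-j}\ge1$. Staller's reply shrinks a set of size at most $j$, so $\Sigma$ drops by at least a further $2^{1-j}$. Thus at most $\Sigma$ moves are made when Dominator starts. The second bound follows because a first move by Staller strictly decreases $\Sigma$.
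\end{proof}

\begin{thm}\label{thm:stars}
For $d\ge5$ and $k\ge1$, the disjoint union of $k$ copies of $K_{1,d}$ attains both bounds of Theorem~\ref{thm:main}.
\end{thm}

\begin{proof}
Declaring the centers dominated does not change which sequences of moves are legal. Apply Lemma~\ref{lem:upper} to the $k$ sets of leaves, for which $\Sigma=kf(d)=\alpha_d n$.
\end{proof}

For $k\le2^{d-1}$, the bound on $\gamma_g$ is also attained by every tree of maximum degree $d$ that is spanned by $k$ disjoint copies of $K_{1,d}$. Indeed, Lemma~\ref{lem:upper} gives $\gamma_g\le2k-1=\lfloor\alpha_d n\rfloor$. For large trees, connectedness can raise the coefficient only slightly.

\begin{thm}\label{thm:trees}
For every $d\ge3$ there are trees $T$ of maximum degree $d$ and arbitrarily large order $n$ such that
$$\gamma_g(T)<\left(1+\frac{1}{(2^d-1)(d^2-d-1)}\right)\alpha_d n.$$
\end{thm}

\begin{proof}
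Take $h$ copies of $K_{1,d}$, called {\em hubs}, and join them into a chain by $h-1$ disjoint edges between leaves. Attach further {\em pendant} copies of $K_{1,d}$, each by an edge from one of its leaves to a leaf of a hub, until all hub vertices have degree $d$. This takes $q=hd(d-1)-2(h-1)$ pendant stars. The resulting tree $T$ consists of $k=q+h=h(d^2-d-1)+2$ stars. Put $\e=2^{1-d}$. Since $\alpha_d n=k(2^d-1)\e$, it suffices to prove that
$$\gamma_g(T)\le2k-q\e=\alpha_d n+h\e.$$

As long as he can, Dominator plays the center of a pendant star in which no vertex has been played. This phase ends when he has no such move on his turn, or when the game is over. Say he has made $j$ moves and Staller has made $j'\le j$. For each of the other $k-j$ stars $B$, let $i_B$ be its number of dominated vertices and $s_B$ the number of Staller's moves in it.

A pendant star among these has $s_B\ge1$. Either its center was played and $i_B=d+1$, or $i_B\ge s_B+1$. In both cases $2^{i_B-1}\ge s_B+1$.

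Each move of Staller in one of Dominator's $j$ stars newly dominates a leaf of a hub. Let $r_B$ count these moves for the hub $B$. We claim that $2^{i_B-1}\ge r_B+s_B$. If the center of $B$ was played, this follows from $2^d\ge2d+1$. If $s_B=0$, it follows from $i_B\ge r_B$. Otherwise it follows from $i_B-1\ge\max\{r_B,s_B\}$.

Summing gives $\sum_B2^{i_B-1}\ge q-j+j'$. By Lemma~\ref{lem:upper}, Dominator can limit the whole game to
$$j+j'+\sum_B f(d+1-i_B)\le j+j'+2(k-j)-(q-j+j')\e\le2k-q\e$$
moves.
\end{proof}

So for $d\ge5$ the best asymptotic coefficient for trees lies between $\alpha_d$ and the coefficient in Theorem~\ref{thm:trees}. Their ratio is at most $1+1/589$. We have not determined the exact value for trees.

For forests, the degrees $3$ and $4$ remain open. By Proposition~\ref{prp:first} and the star forests above, the best coefficient lies in $[3/8,7/16]$ for $d=3$ and in $[7/20,3/8]$ for $d=4$. The corresponding coefficients in Theorem~\ref{thm:old} are $1/3$ and $2/7$. We expect star forests to be extremal here too.

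\begin{conj}
Theorem~\ref{thm:main} also holds for $d=3$ and $d=4$.
\end{conj}

\begin{thebibliography}{9}

\bibitem{bkr10} B.~Bre\v{s}ar, S.~Klav\v{z}ar, D.~F.~Rall, Domination game and an imagination strategy, SIAM J. Discrete Math. 24 (2010) 979--991.

\bibitem{bkr13} B.~Bre\v{s}ar, S.~Klav\v{z}ar, D.~F.~Rall, Domination game played on trees and spanning subgraphs, Discrete Math. 313 (2013) 915--923.

\bibitem{buj} Cs.~Bujt\'as, Domination game on forests, Discrete Math. 338 (2015) 2220--2228.

\bibitem{dhkk} P.~Dorbec, M.~A.~Henning, S.~Klav\v{z}ar, G.~Ko\v{s}mrlj, Cutting lemma and union lemma for the domination game, Discrete Math. 342 (2019) 1213--1222.

\bibitem{es} P.~Erd\H{o}s, J.~L.~Selfridge, On a combinatorial game, J. Combin. Theory Ser. A 14 (1973) 298--301.

\bibitem{kwz} W.~B.~Kinnersley, D.~B.~West, R.~Zamani, Extremal problems for game domination number, SIAM J. Discrete Math. 27 (2013) 2090--2107.

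\bibitem{ver} L.~Versteegen, A proof of the 3/5-conjecture in the domination game, European J. Combin. 122 (2024) 104034.

\bibitem{xlk} K.~Xu, X.~Li, S.~Klav\v{z}ar, On graphs with largest possible game domination number, Discrete Math. 341 (2018) 1768--1777.

\end{thebibliography}

\end{document}
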